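\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\pf}{\noindent\emph{Proof.}\quad}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\textbf{Irrational Poincar\'e series of Newton filtrations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

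{\footnotesize\noindent\emph{\textbf{Abstract.---}
The facets of the Newton diagram of a nondegenerate hypersurface singularity
define a divisorial filtration and an order filtration on its local ring. We
show that the problem of computing their Poincar\'e series from the diagram
has a negative answer. For surfaces in $\C^3$ the series depend on the
coefficients, even when the link is a rational homology sphere. For general
links they need not be rational or D-finite, and the filtrations can encode any
recursively enumerable set. In $\C^4$ rationality fails even for very general
coefficients.}\par}

\sect{0. Introduction}

Poincar\'e series of multi-index filtrations go back to \cite{CDK}. Ebeling and
Gusein-Zade attached two such filtrations to the Newton diagram of a
nondegenerate hypersurface singularity, the \emph{order filtration}
\cite{EG1} and the \emph{divisorial filtration} \cite{EG2}. Their aim was to
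compute the series and to compare them with the monodromy zeta function. They
computed the first for diagrams whose facets have a common vertex, and the
second for plane curves \cite{EG2,EG3}. Lemahieu \cite{Le} computed the series
of a third filtration, the image of the monomial filtration of the ambient
space, and showed that it agrees with the order filtration when any two facets
meet. For surfaces whose link is a rational homology sphere, N\'emethi
\cite{Ne} compared the divisorial series with a series defined by the link.
For such links Sigur\dh sson \cite{Si} proved that the three filtrations agree
on a cone of full dimension, and that for suspensions their series equal
N\'emethi's topological one.

Each of these formulas is a finite product of binomials and their inverses,
read off from the diagram. The computation for an arbitrary diagram in three
or more variables remained open. So did the question whether the series are
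determined by the topology (see \cite[Section 2]{Si}). We show that they are
not, and that no rational formula exists, even if it is allowed to depend on
the coefficients.

The closest earlier result is due to Cutkosky, Herzog and Reguera \cite{CHR}.
They proved that a resolution of a complex normal surface singularity has a
rational Poincar\'e series if its $\mathrm{Pic}^0$ is semi-abelian, and they
gave an irrational example without this hypothesis. We use their idea of
looking for irrationality in the unipotent part of the Picard group. The
difficulty here is that the surface must be a nondegenerate hypersurface and
the valuations are prescribed by its diagram.

Section 1 contains the definitions and a criterion for irrationality. In
Section 2 we compare the two filtrations, so that they can be treated together.
In Section 3 we show that both series depend on the coefficients for rational
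homology sphere links. Section 4 contains the main result,
Theorem \ref{main}. A single diagram in three variables carries infinitely many
different series, none of them D-finite, and every recursively enumerable set
can be read from the filtrations of some nondegenerate surface. In Section 5 we
give a diagram in four variables whose series are not D-finite for very general
coefficients. There we use a surface with a round effective cone, as Cutkosky
and Srinivas did in \cite{CS}.

\sect{1. Filtrations defined by a Newton diagram}

We write $\N=\Z_{\ge0}$ and $\OO=\C\{x_1,\dots,x_n\}$, with $n\ge3$ and maximal
ideal $\mathfrak m$. Let $f\in\mathfrak m^2$ be \emph{convenient}, that is, it
contains a pure power of each variable. Let it also be \emph{nondegenerate},
that is, the part of $f$ on any compact face of its Newton polyhedron defines a
smooth subscheme of $(\C^*)^n$. Then $V=\{f=0\}$ has an isolated normal
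singularity at the origin, with local ring $\OO_V=\OO/(f)$.

Let $\Sigma$ be the set of compact facets. Their union $\Gamma$ is the Newton
diagram, and the part of $f$ on $\Gamma$ is the principal part. The primitive
normal vector of $\sigma\in\Sigma$ defines a monomial valuation $\nu_\sigma$.
We put $q_\sigma=\nu_\sigma(f)$ and
$\M_\sigma(k)=\{g\in\OO\mid\nu_\sigma(g)\ge k\}$, and we denote by $f_\sigma$
the part of $f$ on $\sigma$.

Let $Y$ be the strict transform of $V$ in the toric variety of the normal fan
of the Newton polyhedron. It meets the orbits transversally, and the
exceptional divisor of $Y\to V$ has one component $E_\sigma$ for each
$\sigma\in\Sigma$ \cite{Ok}. Let $\ord_\sigma$ be the order of vanishing along
$E_\sigma$. By the proof of \cite[Proposition 1]{EG2}, we have
$\ord_\sigma(g)\ge\nu_\sigma(g)$ for $0\ne g\in\OO$, and
\begin{equation}\label{init}
\begin{array}{c}
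\ord_\sigma(g)>\nu_\sigma(g)\text{ if and only if $f_\sigma$ divides the}\\
\text{$\nu_\sigma$-initial form of $g$ in the ring of Laurent polynomials.}
\end{array}
\end{equation}
For $g\in\OO_V$, let $\omega_\sigma(g)$ be the supremum of $\nu_\sigma$ over the
lifts of $g$ to $\OO$.

\begin{definition}
The \emph{divisorial filtration} and the \emph{order filtration} are given, for
$v\in\Z^\Sigma$, by
\begin{align*}
\F(v)&=\{g\in\OO_V\mid\ord_\sigma(g)\ge v_\sigma\text{ for all }\sigma\},\\
\G(v)&=\{g\in\OO_V\mid\omega_\sigma(g)\ge v_\sigma\text{ for all }\sigma\}.
\end{align*}
For $\J\in\{\F,\G\}$ put $h^\J(v)=\dim\OO_V/\J(v)$. The \emph{Poincar\'e series}
of $\J$ is
\[
P^\J(t)=\sum_{v\in\N^\Sigma}p^\J(v)t^v,\qquad
p^\J(v)=-\sum_{I\subset\Sigma}(-1)^{\#I}h^\J(v+1_I),
\]
where $1_I$ is the indicator vector of $I$.
\end{definition}

We have $\G(v)\subset\F(v)$. We will work with the numbers
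\[
d^\J_\sigma(v)=\dim\J(v)/\J(v+1_\sigma).
\]

A power series is \emph{D-finite} if its partial derivatives span a
finite-dimensional space over the field of rational functions. Rational and
algebraic series are D-finite. The D-finite series are closed under sums,
products and Hadamard products \cite{Li1,Li2}. We call a map
$\N^k\to\N^\Sigma$ \emph{affine} if its components are polynomials of degree at
most one with coefficients in $\N$.

\begin{lemma}\label{slice}
The series $P^\J$ determines $d^\J_\sigma$ and $h^\J$ on $\N^\Sigma$. If $P^\J$
is D-finite and $v\colon\N^k\to\N^\Sigma$ is affine, then
$\sum_a d^\J_\sigma(v(a))X^a$ is D-finite.
\end{lemma}

\pf We omit $\J$ from the notation. There is an integer $C$ with
$\nu_\tau\le C\nu_\sigma$ on $\OO$ for all $\tau$, and hence
$\omega_\tau\le C\omega_\sigma$. By Izumi's theorem on the linear comparability
of divisorial valuations \cite{Re}, we may also assume that
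$\ord_\tau\le C\ord_\sigma$ on $\OO_V$. So for $u\in\N^\Sigma$ we have
$d_\sigma(u)=0$ as soon as some $u_\tau\ge C(u_\sigma+1)$. Since
$p(u)=\sum_{I\not\ni\sigma}(-1)^{\#I}d_\sigma(u+1_I)$, telescoping gives
$d_\sigma(v)=\sum p(u)$, summed over the $u$ with
\[
u_\sigma=v_\sigma,\qquad v_\tau\le u_\tau\le v_\tau+C(v_\sigma+1)
\quad(\tau\ne\sigma).
\]
As $h(0)=0$, this proves the first claim.

By inclusion and exclusion, $d_\sigma(v(a))$ is a signed sum, over
$I\subset\Sigma\setminus\{\sigma\}$, of the coefficients of $t^{u_I(a)}$ in
\[
P(t)\prod_{\tau\in I}t_\tau\prod_{\tau\ne\sigma}(1-t_\tau)^{-1},
\]
where the maps $u_I$ are affine. It remains to see that if $\sum c(u)t^u$ is
D-finite and $u(a)=u_0+\sum a_ju_j$ is affine, then
$\Delta(X)=\sum c(u(a))X^a$ is D-finite. The Hadamard product of
$\sum c(u)t^u/\prod(1-X_j)$ and $t^{u_0}/\prod(1-X_jt^{u_j})$ is
$t^{u_0}\Delta(X_1t^{u_1},\dots,X_kt^{u_k})$. Hence $\Delta$ satisfies a linear
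differential equation in each $X_j$ with coefficients in $\C[t,X]$. We conclude
by giving $t$ a general value.
\epf

\begin{lemma}\label{parabola}
If $\varphi\colon\N\to\N$ is a polynomial of degree two, then
$\sum_aX_1^aX_2^{\varphi(a)}$ is not D-finite.
\end{lemma}

\pf Suppose that an operator $\sum_{i,j}X_1^iX_2^jp_{ij}(X_1\partial_{X_1})$,
with polynomials $p_{ij}$, kills the series. Then
$\sum_{a,i,j}p_{ij}(a)X_1^{a+i}X_2^{\varphi(a)+j}=0$. As
$\varphi(a+1)-\varphi(a)\to\infty$, a monomial with $a$ large occurs only once
in this sum. So all the $p_{ij}$ vanish.
\epf

\sect{2. The divisorial filtration versus the order filtration}

Fix a subset $\Pi\subset\Sigma$ and a facet $\sigma\in\Pi$. Assume that every
facet of the Newton polyhedron meeting $\sigma$ in dimension $n-2$ belongs to
$\Pi$. We call these facets the neighbours of $\sigma$. Put
$\mathbf x=x_1\cdots x_n$. For $v\in\Z^\Pi$ and $N\in\N$ we write
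$|v|=\sum|v_\tau|$ and define $v^N\in\Z^\Sigma$ by
\[
v^N_\tau=v_\tau+N\nu_\tau(\mathbf x)\quad(\tau\in\Pi),\qquad
v^N_\tau=0\quad(\tau\notin\Pi).
\]

\begin{proposition}\label{compare}
There is an integer $C$ such that for $v\in\N^\Pi$ and $N\ge C(1+|v|)$:
\begin{enumerate}
\item $\mathbf x^N\F(v^0)\subset\G(v^N)$;
\item the map $\G(v^N)/\G(v^N+1_\sigma)\to\F(v^N)/\F(v^N+1_\sigma)$ is
injective.
\end{enumerate}
The integer $C$ depends only on the diagram.
\end{proposition}

\pf (1) Let $c$ bound the coordinates of the points of $\Gamma$. Take
$g\in\F(v^0)$ and $\tau\in\Pi$. We show by induction on $j\le v_\tau$ that
$\mathbf x^{cj}g$ has a lift $g_j$ with
$\nu_\tau(g_j)\ge j+cj\,\nu_\tau(\mathbf x)$. Let $j<v_\tau$. If the inequality
is strict, take $g_{j+1}=\mathbf x^cg_j$. Otherwise
$\ord_\tau(g_j)>\nu_\tau(g_j)$. By (\ref{init}), the initial form of
$\mathbf x^cg_j$ is then $rf_\tau$ for a polynomial $r$, and we take
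$g_{j+1}=\mathbf x^cg_j-rf$. This proves (1) for $C\ge c$.

(2) Write $u=v^N$. Let $g\in\G(u)$ with $\ord_\sigma(g)>u_\sigma$. Choose a lift
$g_\sigma\in\M_\sigma(u_\sigma)$. By (\ref{init}), its part of
$\nu_\sigma$-degree $u_\sigma$ is $rf_\sigma$ for a Laurent polynomial $r$. It
suffices to show that $r$ is a polynomial, because the lift $g_\sigma-rf$ then
gives $\omega_\sigma(g)>u_\sigma$.

Let $\tau$ be a neighbour of $\sigma$. There is a lift
$g_\tau=g_\sigma-hf\in\M_\tau(u_\tau)$, with $h\in\OO$. We claim that
\[
h=h'+h'',\qquad h'\in\M_\sigma(u_\sigma-q_\sigma),\quad
h''\in\M_\tau(u_\tau-q_\tau).
\]
This is the argument of \cite[Proposition 4]{Le} for two facets that meet.
Grade the monomials by $(\nu_\sigma,\nu_\tau)$ and order the bidegrees
componentwise. Then $f$ has a smallest bidegree, namely $(q_\sigma,q_\tau)$. If
the claim failed, $h$ would have a minimal bidegree $(i,j)$ with
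$i<u_\sigma-q_\sigma$ and $j<u_\tau-q_\tau$. The product $hf=g_\sigma-g_\tau$
would have a nonzero part of bidegree $(i+q_\sigma,j+q_\tau)$, which is
impossible.

It follows that $g_\sigma-h'f=g_\tau+h''f$ lies in
$\M_\sigma(u_\sigma)\cap\M_\tau(u_\tau)$. Its part of $\nu_\sigma$-degree
$u_\sigma$ is $(r-r')f_\sigma$ for a polynomial $r'$. As
$\nu_\tau(f_\sigma)=q_\tau$, we get $\nu_\tau(r-r')\ge u_\tau-q_\tau$.

Now suppose that $r$ contains a monomial $\mathbf x^Nx^k$ with a negative
exponent. This monomial does not occur in any $r'$. Hence
\[
\nu_\sigma(x^k)=v_\sigma-q_\sigma,\qquad
\nu_\tau(x^k)\ge v_\tau-q_\tau\quad\text{for all neighbours }\tau.
\]
The corresponding homogeneous system has only the zero solution, because the
polytope $\sigma$ is bounded. So the coordinates of $k$ are at most $C(1+|v|)$
in absolute value, for a suitable $C$. This contradicts $N\ge C(1+|v|)$.
\epf

\sect{3. Surfaces with rational homology sphere links}

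Let $n=3$. The diagram determines the link of $V$. The link is a rational
homology sphere if and only if $\Gamma$ contains no lattice point with three
positive coordinates (see \cite{BN}).

\begin{theorem}\label{qhs}
For each $\J\in\{\F,\G\}$ there are two convenient nondegenerate polynomials in
three variables which have the same principal part and a rational homology
sphere link, but different series $P^\J$.
\end{theorem}

\pf By Lemma \ref{slice} it suffices to find one value of $h^\J$ that differs.

For $\F$ we take
\[
f=x^6+x^2y^3+x^2z^5+y^6+z^{10}+c\,xy^5,\qquad c\in\{0,1\}.
\]
There are two facets, a triangle $\sigma$ in the plane $15i+20j+12k=90$ and a
trapezoid in the plane $15i+10j+6k=60$. The monomial $xy^5$ lies above both. A
lattice point on either plane has $3\mid j$ and $5\mid k$, so it cannot have
three positive coordinates. The polynomial of the trapezoid is a nonsingular
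quadratic form in $x^2,y^3,z^5$. On the other faces the monomials are affinely
independent. Hence $f$ is nondegenerate.

Put $g=x^4+y^3+z^5$, so that $f_\sigma=x^2g$. On $V$ we have
$x^2g=-(y^6+z^{10}+cxy^5)$. Thus $\ord_\sigma(g)\ge90$ for $c=0$ and
$\ord_\sigma(g)=85$ for $c=1$. Let $I_c\subset\OO$ be the ideal of germs with
$\ord_\sigma\ge86$. It contains $I=\M_\sigma(86)+\mathfrak mg$.

Modulo $I$, every germ has the form $r+\lambda g$ with $\lambda\in\C$. Here
either $r=0$, or $\nu_\sigma(r)\le85$ and the initial form $r_0$ of $r$ is not
divisible by $g$. In the second case $\ord_\sigma(r)=\nu_\sigma(r)$. This gives
$I_0=I+\C g$. Now let $c=1$ and $r+\lambda g\in I_1$. If $\lambda\ne0$, then
$\nu_\sigma(r)=85$, and $g$ divides $xr_0-\lambda y^5$ by (\ref{init}). Setting
$x=0$ gives a contradiction. So $\lambda=0$ and $r=0$, and $I_1=I$. As
$g\notin I$, the value $h^\F(86\cdot1_\sigma)$ depends on $c$.

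For $\G$ we take
\[
f=x^5+y^7+z^5+x^2(z^2+xy)+y^3(z^2-xy)+c\,x^2y^3,\qquad c\in\{0,1\}.
\]
The facets are the following.
\[
\begin{array}{c|c|c|l}
 &\text{normal}&q&\text{vertices}\\ \hline
\sigma&(2,4,3)&10&x^5,\ x^3y,\ x^2z^2\\
\tau&(3,1,2)&7&y^7,\ xy^4,\ y^3z^2\\
 &(3,2,2)&10&z^5,\ x^2z^2,\ y^3z^2\\
 &(6,4,5)&22&x^3y,\ xy^4,\ x^2z^2,\ y^3z^2
\end{array}
\]
The monomial $x^2y^3$ lies above them. The only positive lattice points on
these planes are $(1,2,1)$ on the second and $(2,1,1)$ on the third, and they
lie outside the facets. The polynomial of the parallelogram is a nonsingular
bilinear form in $(x^2,y^3)$ and $(z^2,xy)$, so $f$ is nondegenerate.

Put $A=\M_\sigma(17)$ and $B=\M_\tau(10)$. Then
\[
h^\G(17\cdot1_\sigma+10\cdot1_\tau)=
\dim\frac{\OO}{A+(f)}+\dim\frac{\OO}{B+(f)}-\dim\frac{\OO}{A+B+(f)}.
\]
The first two terms do not depend on $c$, because $A:f=\M_\sigma(7)$ and
$B:f=\M_\tau(3)$. The monomial $x^2y^3$ has weights $16$ and $9$, so it is not in
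$A+B$. All other monomials of $f$ are in $A+B$. Hence the third term depends
on $c$.
\epf

\sect{4. Irrationality for surface singularities}

\begin{theorem}\label{main}
Let $\J$ be either of the filtrations $\F$ and $\G$.
\begin{enumerate}
\item There are convenient nondegenerate polynomials
$f_1,f_2,\ldots\in\Q[x,y,z]$, all with the same principal part, whose series
$P^\J$ are pairwise different and not D-finite.
\item For every recursively enumerable set $S\subset\N$ there are a convenient
nondegenerate $f\in\Q[x,y,z]$, a facet $\sigma_0$ and an affine map
$v\colon\N\times\N^k\to\N^\Sigma$ such that
\[
S=\{a\in\N\mid d^\J_{\sigma_0}(v(a,b))\ne0\text{ for some }b\in\N^k\}.
\]
\end{enumerate}
\end{theorem}

We will deduce this from the following statement.

\begin{proposition}\label{exp}
Let $M\ge1$ and let $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k\in z\Q[z]$. There are
a convenient nondegenerate $f\in\Q[x,y,z]$, a facet $\sigma_0$ and an affine
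map $v\colon\N^k\to\N^\Sigma$ such that $d^\F_{\sigma_0}(v(a))$ and
$d^\G_{\sigma_0}(v(a))$ both equal $1$ if
\begin{equation}\label{expeq}
\exp\Big(\sum a_p\xi_p\Big)+\exp\Big(\sum a_p\eta_p\Big)\equiv2\pmod{z^M},
\end{equation}
and both equal $0$ otherwise. The principal part of $f$, the facet $\sigma_0$
and the map $v$ depend only on $M$ and $k$.
\end{proposition}

The plan is to place in $Y$ a nodal curve of arithmetic genus two over the ring
$R=\C[z]/(z^M)$. The congruence (\ref{expeq}) will say that a line bundle of
degree one on this curve has a section which is nonzero modulo $z$.

\medskip\noindent\emph{The polynomial.}
Put $\kappa=k+2$ and $\ell=4\kappa+4$. For $1\le p\le\kappa$ we call
$i_p=4p+1$ and $i'_p=\ell+4p-2$ the \emph{marked columns}. We attach to them
polynomials $U_p,U'_p\in\Q[z]$ whose constant terms differ from $0$ and $1$.
They will be chosen at the end. For $0\le i,j\le2\ell$ let
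\[
m_{ij}=x^{2\ell-i}y^{2\ell-j}z^{M(i(i+1)+j(j+1))/2}.
\]
Put $c_{ij}=(-1)^{ij}$, with one exception for each marked column: if $U$ is
attached to the column $i$, then $c_{i+1,5}=(-1)^iU$. We set
\[
f=\sum_{0\le i,j\le2\ell}c_{ij}m_{ij}+\lambda x^K+\mu y^K .
\]

For $1\le i,j\le2\ell$, the weight $(Mi,Mj,1)$ takes its smallest value among
the $m_{i'j'}$ exactly when $i'\in\{i-1,i\}$ and $j'\in\{j-1,j\}$. Its other
values are larger by at least $M$. We take $K$ so large that its values on
$x^K$ and $y^K$ are also larger by at least $M$. This weight is then the normal
of a facet $[i,j]$, which is a parallelogram. We call these facets
\emph{cells}. They form a square grid.

A compact face containing neither $x^K$ nor $y^K$ is a face of a cell. For each
cell the ratio $c_{i-1,j-1}c_{ij}/(c_{i,j-1}c_{i-1,j})$ is $-1$ or one of the
$U^{\pm1}$, so it differs from $1$ at $z=0$. Hence $f$ is nondegenerate on these
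faces. By generic smoothness we can choose $\mu\in\Q^*$ so that $f$ is
nondegenerate on the faces containing $y^K$ but not $x^K$. We then choose
$\lambda\in\Q^*$ in the same way for the faces containing $x^K$. These choices
involve only the constant terms of the $c_{ij}$.

\medskip\noindent\emph{The surface $Y$ along a cell.}
The surface $Y$ has cyclic quotient singularities, and two curves $E_\sigma$
and $E_\tau$ meet exactly when the facets share an edge (see \cite{Ok} and
\cite[Sections 3 and 4]{Si}). For $v\in\Z^\Sigma$ put
\[
L(v)=\OO_Y\Big(-\sum v_\tau E_\tau\Big),\qquad
\deg_\sigma(v)=-\sum_\tau v_\tau E_\tau\cdot E_\sigma .
\]
Since $V$ is normal, $H^0(Y,L(v))=\F(v)$.

Put $s_i=z^{Mi}/x$ and $u_j=z^{Mj}/y$. The toric chart of the edge between
$[i,j]$ and $[i+1,j]$ has the functions $s_i^{-1},s_{i+1},z,u_j^{\pm1}$ as
coordinates, with the single relation $s_i^{-1}s_{i+1}=z^M$. In this chart $Y$
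has the equation $f/m_{i,j-1}=0$, and
\[
\frac f{m_{i,j-1}}\equiv(c_{i-1,j-1}s_i^{-1}+c_{i,j-1})
+(c_{i-1,j}s_i^{-1}+c_{ij})u_j\pmod{s_{i+1}}.
\]
At the common point of the two curves we can solve for $u_j$. So $Y$ is locally
the surface $s_i^{-1}s_{i+1}=z^M$, and the divisors of $s_{i+1}$ and $s_i^{-1}$
are $ME_{[i,j]}$ and $ME_{[i+1,j]}$. The other edges are analogous.

Let $\sigma=[i,j]$ be a cell whose four neighbours are cells. By the above, the
scheme $ME_\sigma$ is the curve
\begin{equation}\label{cell}
(c_{i-1,j-1}+c_{i,j-1}s)+(c_{i-1,j}+c_{ij}s)u=0
\end{equation}
in $\PP^1_R\times\PP^1_R$, where $s=s_i$ and $u=u_j$. It is isomorphic to
$\PP^1_R$. Its western, eastern, southern and northern neighbours $[i-1,j]$,
$[i+1,j]$, $[i,j-1]$ and $[i,j+1]$ meet it in four disjoint $R$-points, with
local coordinates $s$, $s^{-1}$, $u$ and $u^{-1}$. Near $E_\sigma$, the divisor
of $z$ is the reduced nodal curve $\sum E_\tau$. It follows that
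\begin{equation}\label{deg}
K_Y\cdot E_\sigma=2,\qquad
\deg_\sigma(Mw)=\sum_{\tau\text{ neighbour of }\sigma}(w_\sigma-w_\tau)
\quad(w\in\Z^\Sigma).
\end{equation}

The sheaf $L(Mw)$ is invertible near $E_\sigma$. At the point shared with
$\tau=[i+1,j]$ it has the generator
\[
z^{Mw_\sigma}(s_i^{-1})^{w_\tau-w_\sigma}=z^{Mw_\tau}s_{i+1}^{\,w_\sigma-w_\tau},
\]
and similarly at the other three points. After division by $z^{Mw_\sigma}$, a
section of $L(Mw)$ on $ME_\sigma$ is therefore a rational function on the curve
(\ref{cell}). This function has order at least $w_\tau-w_\sigma$ at the point
shared with a neighbour $\tau$, and it is regular elsewhere. We call its
coefficient of order $w_\tau-w_\sigma$ the \emph{value} of the section at that
point. Values lie in $R$. Sections on two adjacent cells glue if and only if
their values at the common point agree.

If $\deg_\sigma(Mw)=0$, these sections form a free $R$-module of rank one, and
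the four values of a generator are units. Writing $k_W,k_S,k_N$ for the
prescribed orders at the western, southern and northern points, a generator is
\[
s^{k_W}(c_{i-1,j-1}+c_{i,j-1}s)^{k_S}(c_{i-1,j}+c_{ij}s)^{k_N}.
\]
So the eastern value of a section is its western value multiplied by
\begin{equation}\label{transfer}
\Big(\frac{c_{i,j-1}}{c_{i-1,j-1}}\Big)^{k_S}
\Big(\frac{c_{ij}}{c_{i-1,j}}\Big)^{k_N}.
\end{equation}

\medskip\noindent\emph{A curve of genus two.}
Consider the two rectangles of cells
\begin{align*}
\Pi&=\{[i,j]\mid2\le i\le2\ell-2,\ 2\le j\le6\},\\
\Pi^\circ&=\{[i,j]\mid3\le i\le2\ell-3,\ 3\le j\le5\}.
\end{align*}
Let $Z$ consist of the border cells of $\Pi^\circ$ and the central cell
$[\ell,4]$. We also write $Z$ for the divisor $\sum_{\sigma\in Z}E_\sigma$. The
remaining cells of $\Pi^\circ$ lie in row $4$, and we call them \emph{holes}.
The cells $\sigma_0=[\ell,3]$ and $\sigma_1=[\ell,5]$ have three neighbours in
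$Z$, and the other cells of $Z$ have two. Thus $Z$ consists of a left, a middle
and a right path from $\sigma_0$ to $\sigma_1$.

We define a vector $w_0$ supported on $\Pi$. It is $4$ on the holes, $2$ on
$[\ell,4]$ and $0$ on the rest of $Z$. Each border cell of $\Pi^\circ$ has a
neighbour in $\Pi\setminus\Pi^\circ$ which is adjacent to no other cell of
$\Pi^\circ$. By (\ref{deg}), we can therefore choose the values on
$\Pi\setminus\Pi^\circ$ so that $w=w_0$ satisfies
\begin{equation}\label{degrees}
\deg_\sigma(Mw)\ \begin{cases}
=1&\text{for }\sigma=\sigma_1,\\
=0&\text{for }\sigma\in Z\setminus\{\sigma_1\},\\
\ge8&\text{for a hole }\sigma.
\end{cases}
\end{equation}
This forces $w_0$ to be $-4$ on $[i,6]$ whenever $[i,4]$ is a hole.

For a marked column $i$, let $\delta_i$ be the vector which is $-1$ on $[i,5]$,
$-4$ on $[i,6]$, $1$ on $[i-1,6]$ and $[i+1,6]$, and $0$ elsewhere. The vector
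$M\delta_i$ has degree $1$ on the hole $[i,4]$ and degree $0$ on the rest of
$\Pi^\circ$. Hence (\ref{degrees}) holds for all the vectors
\[
w(\alpha)=w_0+\sum_{p=1}^\kappa\alpha_p(\delta_{i_p}+\delta_{i'_p}),
\qquad\alpha\in\N^\kappa .
\]

\begin{lemma}\label{theta}
There are $A,B\in\Q^*$, independent of $\alpha$ and of the $U_p,U'_p$, with the
following property. The restriction of $L(Mw(\alpha))$ to the scheme $MZ$ has a
section which is nonzero on $E_{\sigma_0}$ if and only if
\begin{equation}\label{units}
A\prod_pU_p^{\alpha_p}+B\prod_p(U'_p)^{-\alpha_p}=1\quad\text{in }R.
\end{equation}
\end{lemma}

\pf A section on $ME_{\sigma_0}$ is $r$ times a fixed generator, with $r\in R$.
It is nonzero on $E_{\sigma_0}$ exactly when $r$ is a unit. It extends uniquely
along the left, middle and right paths. It arrives at $\sigma_1$ with values
$rT_1$, $rT_2$ and $rT_3$, where the $T_i$ are units.

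On $ME_{\sigma_1}$ the bundle has degree one, so any two of these three values
determine a unique section. The three values come from one section if and only
if $rT_2=\beta rT_1+\gamma rT_3$, for certain units $\beta$ and $\gamma$. The
condition in the lemma is therefore
\[
\beta T_1/T_2+\gamma T_3/T_2=1 .
\]

First let $\alpha=0$. An exceptional coefficient $c_{i+1,5}$ occurs in only two
cells of $Z$, namely $[i+1,5]$ and $[i+2,5]$. Both lie above holes, so both have
$k_N=-4$. The coefficient cancels in the product of their factors
(\ref{transfer}). All other coefficients are $\pm1$. Hence $A=\beta T_1/T_2$ and
$B=\gamma T_3/T_2$ are nonzero rational numbers, independent of the $U_p,U'_p$.

Adding $\delta_i$ changes the prescribed orders on only three cells of $Z$. It
changes $(k_S,k_N)$ by $(0,1)$ on $[i-1,5]$ and $[i+1,5]$, and by $(1,-3)$ on
$[i,5]$. The product of the three factors (\ref{transfer}) is thus multiplied by
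\[
\frac{c_{i,4}}{c_{i-1,4}}\cdot
\frac{c_{i-1,5}^4\,c_{i+1,5}}{c_{i-2,5}\,c_{i,5}^4}=U,
\]
where $U$ is attached to the column $i$. No other exceptional coefficient occurs
here, because marked columns are at least $4$ apart. The left path runs through
row $5$ from west to east, and the right path from east to west. This gives
(\ref{units}).
\epf

\noindent\emph{Lifting the sections.}
To lift a section from $MZ$ to $Y$ we need positivity on the remaining curves.

\begin{lemma}\label{positive}
There is a vector $e\in\Z^\Sigma$ which agrees on $\Pi$ with a positive multiple
of $\nu(xyz)$ and satisfies $\deg_\sigma(e)>0$ for all $\sigma\notin\Pi^\circ$.
\end{lemma}

\pf Call a facet \emph{outer} if it has an edge in a coordinate plane. The
vector $\nu(xyz)$ has positive degree on the outer facets and degree zero on
the others.

Every $\sigma\notin\Pi$ is joined to an outer facet by a chain of adjacent
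facets outside $\Pi$. Indeed, the projection along the $z$-axis is injective on
$\Gamma$ and maps $\Pi$ onto a rectangle, and one can follow a general ray that
starts in the image of $\sigma$ and misses this rectangle. Let
$\rho(\sigma)\ge0$ be the least number of steps in such a chain, and let
$\rho_0$ be the maximum of $\rho$.

Put $\psi_\sigma=-b^{\rho_0-\rho(\sigma)}$ for $\sigma\notin\Pi$, and
$\psi_\sigma=0$ on $\Pi$. Then $\psi$ has positive degree on
$\Pi\setminus\Pi^\circ$. A facet with $\rho(\sigma)\ge1$ has a neighbour with
smaller $\rho$. So $\psi$ also has positive degree on all such facets if the
integer $b$ is large. We obtain $e$ by adding to $\psi$ a large multiple of
$\nu(xyz)$.
\epf

\noindent\emph{Proof of Proposition \ref{exp}.}\quad
Put $u(\alpha)=Mw(\alpha)+t(1+|\alpha|)e$. We choose the integer $t$ so large
that the restriction $u_\Pi$ of $u$ to $\Pi$ is an affine map to $\N^\Pi$, and
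that
\begin{equation}\label{nef}
\deg_\sigma\big(u(\alpha)+2M\,1_Z\big)\ge K_Y\cdot E_\sigma
\end{equation}
for all $\alpha\in\N^\kappa$ and all $\sigma\notin\Pi^\circ$. Write
$L=L(u(\alpha))$. Near $Z$, multiplication by a power of $xyz$ identifies
$L(Mw(\alpha))$ with $L$.

The inequality (\ref{nef}) also holds on $\Pi^\circ$, by (\ref{deg}) and
(\ref{degrees}). Indeed, a cell of $Z$ has a neighbour outside $Z$, so the left
side is at least $2$ there. A hole has at most three neighbours in $Z$, so the
left side is at least $8-6$ there.

The relative Kawamata--Viehweg theorem \cite[1-2-5 and 1-2-6]{KMM} says that
$H^1(Y,\OO_Y(D))=0$ for every Weil divisor $D$ with
$D\cdot E_\sigma\ge K_Y\cdot E_\sigma$ for all $\sigma$. Hence
\[
H^1(Y,L(-2MZ))=0 .
\]

We next show that $H^1(MZ,L(-MZ))=0$. By the local description of $Y$, the
powers of $z$ filter $\OO_{MZ}$ with quotients $\OO_Z$. So it suffices to treat
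the reduced nodal curve $Z$. The bundle $\omega_Z\otimes L(-MZ)^{-1}$ has degree
at most $0$ on $E_{\sigma_0}$ and $E_{\sigma_1}$, and degree $-2$ on the other
components. Its sections vanish on the latter components, hence everywhere.
Serre duality gives the claim.

Together these give $H^1(Y,L(-MZ))=0$, so the restriction map
\begin{equation}\label{onto}
\F(u(\alpha))=H^0(Y,L)\longrightarrow H^0(MZ,L)
\end{equation}
is surjective.

Let $C$ be the constant of Proposition \ref{compare} for $\Pi$ and $\sigma_0$.
Put $N=C(1+|u_\Pi(\alpha)|)$ and $v=u_\Pi(\alpha)^N$. This is an affine function
of $\alpha$. Only curves of $\Pi$ meet $Z$, so near $Z$ the sheaf $L(v)$ is
again identified with $L(Mw(\alpha))$ by a power of $xyz$. It has degree $0$ on
$E_{\sigma_0}$. With Proposition \ref{compare}(2) we get
\[
d^\G_{\sigma_0}(v)\le d^\F_{\sigma_0}(v)\le1 .
\]
If $d^\F_{\sigma_0}(v)=1$, then restriction to $MZ$ and Lemma \ref{theta} give
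(\ref{units}). Conversely, assume (\ref{units}). By Lemma \ref{theta} and
(\ref{onto}) there is a $g\in\F(u(\alpha))$ with
$\ord_{\sigma_0}(g)=u(\alpha)_{\sigma_0}$. By Proposition \ref{compare}(1), the
germ $(xyz)^Ng$ lies in $\G(v)$. It does not lie in $\F(v+1_{\sigma_0})$, so
$d^\G_{\sigma_0}(v)=1$.

It remains to choose the $U_p$ and $U'_p$. For $p\le k$ we put $\alpha_p=2a_p$
and
\[
U_p\equiv-\exp(\xi_p/2),\qquad U'_p\equiv-\exp(-\eta_p/2)\pmod{z^M}.
\]
We put $\alpha_{k+1}=\alpha_{k+2}=1$ and choose rational constants different
from $1$ with $U_{k+1}U_{k+2}=1/(2A)$ and $U'_{k+1}U'_{k+2}=2B$. Then
(\ref{units}) becomes (\ref{expeq}). The constant terms of all the $U_p,U'_p$
are independent of the $\xi_p$ and $\eta_p$.
\epf

\noindent\emph{Proof of Theorem \ref{main}.}\quad
For $\Lambda\in z^m\Q[z]$ and $\Theta\in z^{2m}\Q[z]$ we have
\begin{equation}\label{square}
\exp(\Lambda)+\exp(-\Lambda-\Theta)-2\equiv\Lambda^2-\Theta\pmod{z^{3m}}.
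\end{equation}
Suppose that $\Lambda$ and $\Theta$ depend linearly on some parameters in $\N$.
Then Proposition \ref{exp}, with $M=3m$, gives a polynomial $f$ for which
$d^\J_{\sigma_0}\circ v$ is the indicator function of the condition
$\Lambda^2\equiv\Theta$. Terms that do not depend on the parameters are also
allowed, since one parameter can be fixed at $1$.

(1) For $r\ge1$ take $m=1$, $\Lambda=az$ and $\Theta=bz^2/r$. The resulting
polynomials $f_r$ have the same principal part and the same map $v$, and
\[
\sum_{a,b}d^\J_{\sigma_0}(v(a,b))X_1^aX_2^b=\sum_aX_1^aX_2^{ra^2}.
\]
The claim follows from Lemmas \ref{slice} and \ref{parabola}.

(2) By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, $S$ is
the projection to the first coordinate of the set of solutions in natural
numbers of a polynomial equation with integer coefficients. Introducing
variables for partial products, we replace this equation by a system
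$Q_1=\dots=Q_r=0$ of degree at most two in variables $a_1,\dots,a_p$. Introduce
further variables $b_{ij}=b_{ji}$, and let $\tilde Q_h(a,b)$ be obtained from
$Q_h$ by replacing each $a_ia_j$ by $b_{ij}$. Take $m>\max(2^{p+1},2r)$ and
\[
\Lambda=\sum_{i=1}^pa_iz^{m+2^i},\qquad
\Theta=\sum_{i,j=1}^pb_{ij}z^{2m+2^i+2^j}+\sum_{h=1}^r\tilde Q_h(a,b)z^{2m+2h-1}.
\]
The numbers $2^i+2^j$ with $i\le j$ are even and distinct, and all exponents are
less than $3m$. So the right side of (\ref{square}) vanishes if and only if
$b_{ij}=a_ia_j$ for all $i,j$ and $Q_h(a)=0$ for all $h$.
\epf

\sect{5. Irrationality for very general coefficients}

The coefficients in Section 4 are special. In four variables the diagram alone
can force irrationality.

\begin{theorem}\label{generic}
There is a convenient Newton diagram $\Gamma$ in four variables such that
neither $P^\F$ nor $P^\G$ is D-finite for any polynomial $f$ with diagram
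$\Gamma$ and very general principal part.
\end{theorem}

\pf Let $\psi(0),\dots,\psi(6)$ be $0,1,2,4,6,9,12$. Let $\Gamma$ be the diagram
of the monomials
\[
x_1^{6-i_1}x_2^{6-i_2}x_3^{6-i_3}x_4^{\psi(i_1)+\psi(i_2)+\psi(i_3)},
\qquad0\le i_1,i_2,i_3\le6,
\]
together with $x_1^K,x_2^K,x_3^K$ for a large $K$. The weight
$\nu_0=(2,2,2,1)$ is the normal of a facet $\sigma_0$, the cube
$2\le i_1,i_2,i_3\le4$. Its six neighbours have the normals
$\nu_{j,\pm}=\nu_0\pm\varepsilon_j$, where
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ are the first three basis vectors.
Let $\Pi$ be the set of these seven facets.

Let $W$ be the toric variety whose maximal cones are spanned by $\nu_0$,
$\nu_{1,\pm}$, $\nu_{2,\pm}$ and $\nu_{3,\pm}$, for the eight choices of signs.
It is the total space of $\OO(-2,-2,-2)$ over $B=(\PP^1)^3$, and $\nu_0$
corresponds to the zero section. Denote its toric divisors by $D_\tau$. For
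$v\in\Z^\Pi$, the sheaf $L(v)=\OO_W(-\sum v_\tau D_\tau)$ is the pullback of
$\OO_B(k_1,k_2,k_3)$, where $k_j=2v_0-v_{j,+}-v_{j,-}$. The polynomial $f$ is a
section of $L(q)$. Its zero scheme $Y'$ meets the zero section in a smooth
surface $T$ of degree $(2,2,2)$, transversal to the toric boundary of $B$. This
is a K3 surface.

By the Noether--Lefschetz theorem \cite{RS}, $\operatorname{Pic}T=\Z^3$ for very
general $f_{\sigma_0}$. The square of a class $k$ is
$4(k_1k_2+k_1k_3+k_2k_3)$. So $T$ has no $(-2)$-curve, and the effective
classes and the nef classes are both the classes in the closed positive cone.
For $a,b\in\N$ take the primitive class $k=(a+1,-a,b)$. Its square is
$4(b-a(a+1))$, and it has positive intersection with $(1,1,1)$. If its square is
positive, it is nef and big. If its square is zero, it is the class of an
elliptic pencil. Therefore
\begin{equation}\label{k3}
h^0(T,\OO(k))=2\max\{0,\ b-a(a+1)+1\}.
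\end{equation}
Define $v\in\Z^\Pi$ by $v_0=v_{j,-}=0$ and $v_{j,+}=-k_j$. We claim that
$d^\F_{\sigma_0}(v^N)$ and $d^\G_{\sigma_0}(v^N)$ equal (\ref{k3}) for
$N=C'(1+a+b)$, where $C'$ is a large integer.

The variety $Y'$ is smooth along $T$. For $g\in\F(v^N)$, the function
$\mathbf x^{-N}g$ is a section of $L(v)$ on $Y'$ near $T$, because it is one in
codimension one. Restriction to $T$ gives an injection
\[
\F(v^N)/\F(v^N+1_{\sigma_0})\hookrightarrow H^0(T,\OO(k)).
\]

Suppose that $k$ is nef. Then $k+(2j,2j,2j)$ is ample for $j\ge1$, so its first
cohomology on $T$ vanishes. The zero section of $W$ contracts to the vertex of
an affine cone. By the theorem on formal functions, $H^1(Y',L(v)(-T))=0$. So
every $s\in H^0(T,\OO(k))$ lifts to a section $g$ of $L(v)$ on $Y'$.

We need a lift given by a Laurent polynomial with exponents $O(1+a+b)$. Consider
the exact sequence
\[
H^0(W,L(v))\to H^0(Y',L(v))\to H^1(W,L(v-q))\xrightarrow{\ f\ }H^1(W,L(v)).
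\]
Its third term is $\bigoplus_{j\ge0}H^1(B,\OO(k+(2j-2)(1,1,1)))$. Only
$j=O(1+a+b)$ contributes, so the torus characters that occur have size
$O(1+a+b)$. Represent the image of $g$ by a \v Cech cocycle $\zeta$ on the toric
charts involving only these characters. The \v Cech complex is graded by the
characters. Hence $f\zeta$ is the coboundary of a $0$-cochain $\theta$ whose
characters also have size $O(1+a+b)$.

The restriction of $\theta$ to $Y'$ is a section, and it differs from $g$ by an
element of $H^0(W,L(v))$. In this element we drop the monomials that vanish on
the zero section. The remaining ones have exponents $O(1+a+b)$. This gives the
required lift.

It follows that $\F(v^{N_1})$ maps onto $H^0(T,\OO(k))$ for $N_1=C_1(1+a+b)$ with
$C_1$ large. We may assume that $v^{N_1}$ is an affine function of $(a,b)$ with
values in $\N^\Sigma$. Proposition \ref{compare}, applied to its restriction to
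$\Pi$, now gives the claim.

By (\ref{k3}), for $\J=\F$ and for $\J=\G$ we obtain
\[
\sum_{a,b}d^\J_{\sigma_0}(v^N)X_1^aX_2^b=
\frac2{(1-X_2)^2}\sum_aX_1^aX_2^{a(a+1)}.
\]
We conclude by Lemmas \ref{slice} and \ref{parabola}.
\epf

\begin{remark}
\emph{The links in Theorem \ref{main} are not rational homology spheres, since
$Z$ contains cycles. Our results do not decide whether the series of a
nondegenerate surface are rational when the link is a rational homology sphere,
or when the coefficients are very general.}
\end{remark}

\end{document}
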